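\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{majorclaim}[theorem]{Major Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cT}{{\mathscr T}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bfV}{{\mathbf V}}
\newcommand{\bfG}{{\mathbf G}}
\newcommand{\bfc}{{\mathbf c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\eseq}{\mathrm{eseq}}
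\newcommand{\eend}{\mathrm{end}}
\newcommand{\Cohen}{\mathrm{Cohen}}
\renewcommand{\thesubsection}{\thesection\Alph{subsection}}

\begin{document}

\title[A short proof of the partition theorem for expanded trees]{A short proof of Shelah's partition theorem\\ for expanded trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah showed that, once enough $\kappa$-Cohen subsets are added, colourings of ${}^{\kappa^+>}2$ with well-ordered levels are end-homogeneous on a copy of any given small tree. We give a short self-contained proof. The coordinates of the relevant conditions are written as terms, and distinct terms take distinct values. This removes both the system of isomorphic models and the amalgamation of conditions from the argument.

The proof allows $\kappa$ colours. A supplement shows that $\beth_m(\kappa)^+$ Cohen subsets suffice when $m$ nodes lie on the top level.
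\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0\quad Introduction

\smallskip
\noindent \S1\quad Partition Theorems
\begin{quote}
[The partition relation is defined in \S1A. In \S1B we canonize $\kappa$ functions at once. In \S1C we apply this to Cohen conditions and prove the theorem, \ref{main}.]
\end{quote}

\noindent \S2\quad Complements
\begin{quote}
[We lower the number of Cohen subsets and derive the global consistency result. Nothing here is needed in \S1.]
\end{quote}

\section{Introduction}

\subsection{Background and Results}\

The Halpern--L\"auchli theorem \cite{HL66} is the basic partition theorem for the levels of ${}^{\omega>}2$. Harrington proved it by deciding colours with Cohen conditions and making these conditions uniform by the Erd\H{o}s--Rado theorem. Shelah \cite[\S4]{Sh92} carried the method to ${}^{\kappa>}2$ for suitable measurable $\kappa$, where a well-ordering of each level has to be taken into account. For later work see \cite{DH17} and \cite{Zh17}.

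In \cite{Sh21} Shelah dispensed with the large cardinal by allowing the homogeneous tree to be shorter than the coloured one. The main result there, Major Claim 1.13, is the following; by Remark 1.14 there one may take $m(*)=2m$.

\begin{quote}
Let $\aleph_0\le\sigma<\kappa=\kappa^{<\kappa}$ and $\lambda\to(\kappa^+)^{m(*)}_{2^\kappa}$. After adding $\lambda$ many $\kappa$-Cohen subsets, $\cT_2\to^2(\cT_1)^{\eend(1,m)}_\sigma$ holds whenever $\cT_2$ expands ${}^{\kappa^+>}2$ and $\cT_1$ is an expanded tree of height $\kappa$ with levels of size $<\kappa$.
\end{quote}

We prove this in \ref{main}, with $m(*)=2m$ and for all $\sigma\le\kappa$. Only the elementary theory of Cohen forcing and of elementary submodels is assumed.

The argument of \cite{Sh21} passes to an intermediate universe, where Borel functions turn Cohen subsets into branches. It quotes from \cite{Sh89} a system of elementary submodels with coherent isomorphisms. It then builds a chain of approximations. Each approximation carries a condition for every set of at most $m$ nodes of a level and every injection of that set into an index set of size $\kappa^+$. These conditions must cohere, and coherence must be restored whenever one of them is extended.

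We regard each coordinate of a condition as a function of the tuple whose colour the condition decides. After canonization these functions behave like terms in a free algebra, and distinct terms name distinct Cohen subsets. An approximation can then be an \emph{arbitrary} assignment of strings to fewer than $\kappa$ terms, because genericity realizes every such assignment. To decide one more colour, we realize the assignment and copy into it a condition from the generic filter. The new and old strings agree because they are initial segments of the same Cohen subsets. So nothing has to be amalgamated, and the embedding is built by one recursion in the final model.

Several ideas are borrowed. The plan of colouring branches at the height of an elementary submodel, and building the embedding level by level inside that submodel, is from \cite{Sh21}. Claim \ref{canon} is the canonical Ramsey argument of Erd\H{o}s and Rado \cite{ER50}, run for many functions together; compare \cite{Ba75} and \cite{Sh96}. It takes the place of the higher-dimensional $\Delta$-systems of \cite{Sh89}, \cite{Sh92} and \cite{LH20}, whose kinship with canonical partition relations is noted in \cite{LH20}. Recasting Harrington's method as a partition property of the extension itself follows Lambie-Hanson and Zucker \cite{LZ22} and Stefanovi\'c \cite{St22}, who treat products of Polish spaces.

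\subsection{Preliminaries}

\begin{notation}
1) A \emph{tuple} is a finite sequence without repetitions. Maps, including restriction to a length $\zeta$, are applied to finite sequences entry by entry. We write $\unlhd$ for ``is an initial segment of''.

2) A finite set $u$ of ordinals is identified with its increasing enumeration. If $a$ is a set of positions, $u[a]$ is the corresponding subtuple; likewise $\bar s[a]$.

3) An \emph{$n$-place function on $Z$} is a function with domain $[Z]^n$, where $n=0$ is allowed. The one-place function $\{\alpha\}\mapsto\alpha$ is called $\id$.

4) $\Theta$ is a sufficiently large regular cardinal.
\end{notation}

\begin{definition}
Let $\kappa=\kappa^{<\kappa}$ be infinite. The conditions of $\bbP=\Cohen(\kappa,\lambda)$ are the partial functions from $\lambda$ to ${}^{\kappa>}\kappa$ of size $<\kappa$, ordered by coordinatewise extension. A generic filter $\bfG$ gives functions $x_\alpha\in{}^\kappa\kappa$ for $\alpha<\lambda$, and $p\in\bfG$ iff $p(\alpha)\unlhd x_\alpha$ for all $\alpha\in\dom(p)$.
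\end{definition}

Replacing each letter $i<\kappa$ by $i$ zeros followed by a one embeds $\bbP$ densely into the binary version used in \cite{Sh21}. Recall that $\bbP$ is $(<\kappa)$-complete and $\kappa^+$-cc. So it adds no sequences of length $<\kappa$, preserves cardinals, and preserves $\kappa^{<\kappa}=\kappa$. By genericity each $x_\alpha$ is onto $\kappa$.

\section{Partition Theorems}

\subsection{The definitions}

\begin{definition}\label{trees}
1) An \emph{expanded tree} $\cT$ is a non-empty set of $0$--$1$ sequences of ordinal length, closed under initial segments, together with a well-ordering $<^*$ of each level $\cT_{[\eps]}=\cT\cap{}^\eps2$. It is \emph{$\kappa$-small} if every node has length $<\kappa$ and every level has size $<\kappa$.

2) A map $g\colon\cT_1\to\cT_2$ is an \emph{embedding} if:
\begin{enumerate}
\item[(a)] it maps each level into a single level, preserving $<^*$;
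\item[(b)] $g(t\rest\zeta)\cat\langle t(\zeta)\rangle\unlhd g(t)$ whenever $\zeta<\lg(t)$.
\end{enumerate}
\end{definition}

The trees in \cite{Sh21} are abstract structures with relations $R_0,R_1$ recording the direction in which one node lies above another. Identifying each node with its sequence of directions turns the tree $\cT_1$ of the theorem into a $\kappa$-small expanded tree. By (a) and (b), an embedding preserves and reflects the tree order, the directions, meets, the comparison of levels and $<^*$. So it is a $\subseteq_{\rm fl}$-embedding in the sense of \cite{Sh21}.

\begin{definition}\label{arrow}
Fix $1\le m<\omega$.

1) A \emph{task of level $\eps$} in $\cT$ is a pair $(\bar a,\bar s)$, where $\bar a$ is a tuple of nodes of length $<\eps$ and $\bar s$ is a non-empty tuple of at most $m$ nodes of $\cT_{[\eps]}$. We do not ask that $\bar s$ be increasing.

2) A tuple $\bar t$ \emph{continues} such an $\bar s$ if it lies in a single level $\ge\eps$, is $<^*$-increasing, and satisfies $\bar t\rest\eps=\bar s$.

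3) $\cT_2\Rightarrow(\cT_1)^m_\sigma$ means that for every $c\colon{}^{\omega>}\cT_2\to\sigma$ there is an embedding $g\colon\cT_1\to\cT_2$ such that, for each task $(\bar a,\bar s)$ in $\cT_1$, the colour $c(g(\bar a\cat\bar t))$ is the same for all $\bar t$ continuing $\bar s$.
\end{definition}

This is the relation we shall prove. The relation of \cite[1.10]{Sh21} is phrased as follows.

\begin{definition}\label{shelah}
1) $\eseq(\cT)$ consists of the finite sets of nodes that are closed under meets and under restriction to the lengths of their members. Each is listed by levels and, within a level, by $<^*$. Two such lists are \emph{similar} if the correspondence between their entries preserves the tree order, the directions, meets and the comparison of levels. A non-empty list is written $\bar a\cat\bar t$, where the \emph{top part} $\bar t$ consists of the nodes of greatest length.

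2) $\cT_2\to^2(\cT_1)^{\eend(1,m)}_\sigma$ means the following. Let $\bfc$ assign a colour $<\sigma$ to each pair consisting of a member of $\eseq(\cT_2)$ and a linear order $\sqsubset$ of the positions in its top part. Then there is an embedding $g\colon\cT_1\to\cT_2$ such that
\[
\bfc(g(\bar a\cat\bar t),\sqsubset)=\bfc(g(\bar a\cat\bar t'),\sqsubset)
\]
for every $\sqsubset$, whenever $\bar a\cat\bar t,\ \bar a\cat\bar t'\in\eseq(\cT_1)$ are similar and their top parts $\bar t,\bar t'$ have length at most $m$.\footnote{Similarity is explicit in \cite[1.5]{Sh21} and tacit in \cite[1.10(5)]{Sh21}. It cannot be dropped: the similarity type, together with $\sqsubset$, is a colouring that no embedding changes. Our formulation also covers the version \cite[1.11(2)]{Sh21}, in which the number of nodes on each level is prescribed.}
\end{definition}

\begin{claim}\label{translate}
If $\sigma$ is infinite and $\cT_2\Rightarrow(\cT_1)^m_\sigma$, then $\cT_2\to^2(\cT_1)^{\eend(1,m)}_\sigma$.
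\end{claim}

\begin{proof}
Let $c$ record the finitely many values of $\bfc$ as $\sqsubset$ varies. It suffices to find, for $\bar a\cat\bar t$ and $\bar a\cat\bar t'$ as above, a task $(\bar a,\bar s)$ such that both $\bar t$ and $\bar t'$ continue $\bar s$. If $\bar a$ is empty, closure under meets makes $\bar t$ and $\bar t'$ single nodes, and we let $\bar s$ consist of the root.

Otherwise let $\zeta$ be the greatest length in $\bar a$, and let $\bar s=\bar t\rest(\zeta+1)$. Meets of distinct entries of $\bar t$ occur in $\bar a$, so $\bar s$ has no repetitions. Each $t_k\rest\zeta$ occurs in $\bar a$, so similarity gives $\bar t'\rest(\zeta+1)=\bar s$.
\end{proof}

\subsection{Canonical functions}

\begin{definition}
Let $F$ be a set of functions on a set $Z$ of ordinals, each with finitely many places. A set $H\subseteq Z$ is \emph{$F$-uniform} if
\[
f(u)=h(v)\iff f(\pi u)=h(\pi v)
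\]
for all $f,h\in F$, all $u,v\subseteq H$ of the appropriate sizes, and all increasing maps $\pi\colon u\cup v\to H$.
\end{definition}

\begin{claim}\label{canon}
1) If $\lambda\to(\kappa^+)^{2m}_{2^\kappa}$, then every set $F$ of at most $\kappa$ functions on $\lambda$, each with at most $m$ places, has a uniform set of order type $\kappa^+$.

2) Let $H$ be $F$-uniform of order type $\kappa^+$. There are $U\subseteq H$ of order type $\kappa^+$ and, for each $n$-place $f\in F$, a set $a_f\subseteq n$ and an $|a_f|$-place function $\hat f$ on $U$, such that:
\begin{enumerate}
\item[(a)] $f(u)=\hat f(u[a_f])$ for $u\in[U]^n$;
\item[(b)] if $\hat f(r)=\hat h(s)$, then $r=s$ and $\hat f=\hat h$.
\end{enumerate}
In particular, every $f\in F$ with at most $\kappa$ values is constant on $[U]^n$.
\end{claim}

\begin{proof}
1) Colour $w\in[\lambda]^{2m}$ by the set of $(f,h,a,b)$ such that $f(w[a])=h(w[b])$. A homogeneous set of order type $\kappa^+$ is uniform, since within it $u\cup v$ and its image can both be end-extended to size $2m$.

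2) Let $a_f$ be the set of $k<n$ such that changing just the $k$-th entry of a member of $[H]^n$ changes the value of $f$. By uniformity this happens for all such changes or for none.

\smallskip
\noindent$(*)$ If $u,v\in[H]^n$ and $u[a_f]=v[a_f]$, then $f(u)=f(v)$.

[Why? At the first position where $u$ and $v$ differ, replace the larger entry by the smaller. The tuple stays increasing and its value does not change. Repeat until the tuples coincide.]

\smallskip
Let $U$ consist of the elements of $H$ whose position in $H$ is a non-zero limit ordinal. Then $H$ has infinitely many elements below $U$ and between any two points of $U$. So each $r\in[U]^{|a_f|}$ is $u[a_f]$ for some $u\in[H]^n$, and by $(*)$ we may define $\hat f(r)=f(u)$. This gives (a).

For (b), take $u,v\subseteq H$ with $u[a_f]=r$ and $v[a_h]=s$. Then $f(\pi u)=h(\pi v)$ for every increasing $\pi\colon u\cup v\to H$. If $\alpha\in r\setminus s$, take two such maps that differ only at $\alpha$. They give different values on the left and, by $(*)$, equal values on the right, which is impossible. So $r\subseteq s$, and by symmetry $r=s$. Finally, every $r'\in[U]^{|r|}$ is $\pi r$ for some such $\pi$, whence $\hat f(r')=\hat h(r')$.

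The last assertion holds because $\hat f$ is one-to-one, and so has $\kappa^+$ values unless $a_f$ is empty.
\end{proof}

\subsection{Forcing in ZFC}\

Throughout this subsection $\kappa=\kappa^{<\kappa}$, $1\le m<\omega$, $\lambda\to(\kappa^+)^{2m}_{2^\kappa}$, and $\bfG\subseteq\Cohen(\kappa,\lambda)$ is generic over $\bfV$.

\begin{definition}
Let $U\subseteq\lambda$, and let $\cF$ be a set of $\lambda$-valued functions on $U$, each with between $1$ and $m$ places.

1) A \emph{term} over a set $L$ is a pair $(f,\bar t)$, where $f\in\cF$ has $k$ places and $\bar t\in{}^kL$. A \emph{scheme} over $L$ is a function $q$ from the terms to ${}^{\kappa>}\kappa$ whose value is empty for all but fewer than $\kappa$ terms. We say $q'$ \emph{extends} $q$ if $q(\tau)\unlhd q'(\tau)$ for every term $\tau$.

2) A partial map $e$ from $L$ to $U$ \emph{satisfies} $q$ if
\[
q(f,\bar t)\unlhd x_{f(e(\bar t))}\quad\text{whenever $e(\bar t)$ is defined and strictly increasing.}
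\]

3) For a tuple $\bar s$ from $L$ and $u\in[U]^{\lg(\bar s)}$, we write $\bar s\mapsto u$ for the map sending each $s_k$ to $u_k$. The scheme $q$ \emph{decides} a colouring $d$ at $\bar s$, with value $\iota$, if $d(u)=\iota$ whenever $\bar s\mapsto u$ satisfies $q$. This property passes to extensions of $q$.
\end{definition}

\begin{claim}\label{schemes}
In $\bfV[\bfG]$, let $D$ be a set of at most $\kappa$ functions from $[\lambda]^{\le m}$ to $\kappa$, and let $\rho$ map $\lambda$ into the ordinals. There are $U$ and $\cF$ as above, with $\id\in\cF$, such that the following hold whenever $|L|<\kappa$ and $q$ is a scheme over $L$.
\begin{enumerate}
\item[(a)] For every well-ordering of $L$, some increasing $e\colon L\to U$ satisfies $q$.
\item[(b)] If $d\in D$ and $\bar s$ is a non-empty tuple from $L$ of length at most $m$, some extension of $q$ decides $d$ at $\bar s$.
\item[(c)] There is a scheme $q_*$ over a singleton $\{s\}$ such that $\rho$ is non-decreasing on the set of $\alpha\in U$ for which $s\mapsto\alpha$ satisfies $q_*$.
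\end{enumerate}
\end{claim}

\begin{proof}
Fix in $\bfV$ a sequence of $\kappa$ names forced to be functions from $[\lambda]^{\le m}$ to $\kappa$, whose values include $D$. Fix also a name for $\rho$, forced to be a one-place function into the ordinals. For each of these names $\dot d$ and each argument $u$, list a maximal antichain of conditions deciding $\dot d(u)$. Do this in order type $\kappa$, allowing repetitions.

Now fix $\dot d$, $n$ and $i<\kappa$. For $u\in[\lambda]^n$ let $p(u)$ be the $i$-th condition in the list, and let $\gamma(u)$ be the value it forces. We say that the pair of functions $(p,\gamma)$ \emph{belongs to} the value $d$ of $\dot d$. There are at most $\kappa$ such pairs, and:

\smallskip
\noindent$(*)_1$ If $(p,\gamma)$ belongs to $d$ and $p(v)\in\bfG$, then $d(v)=\gamma(v)$. For each $d\in D\cup\{\rho\}$ and each argument $u$, some pair belonging to $d$ has $p(u)\in\bfG$.

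\smallskip
For each $p$ and each $j<\kappa$, let $f^p_j(u)$ be the $j$-th element of $\dom(p(u))$, or $0$ if there is none. The \emph{shape} of $p(u)$ is the sequence of its values, listed in the order of its domain. There are only $\kappa^{<\kappa}=\kappa$ shapes. In $\bfV$, apply \ref{canon} to $\id$, all the $\gamma$, all the $f^p_j$, and the shape functions. This gives $U$. Let $\cF$ consist of $\widehat{\id}=\id$ and those $\hat f^p_j$ that have at least one place.

For a fixed $p$, the shape of $p(u)$ is the same for all $u\subseteq U$, say $\langle\nu_j:j<j_p\rangle$. Writing $f_j$ for $f^p_j$ and $a_j$ for $a_{f_j}$, we get:

\smallskip
\noindent$(*)_2$ For $u\subseteq U$, we have $p(u)\in\bfG$ iff $\nu_j\unlhd x_{\hat f_j(u[a_j])}$ for all $j<j_p$.

\smallskip
\noindent$(*)_3$ Clause (a) holds, and $e$ can be found with range in any given $U'\subseteq U$ from $\bfV$ of order type $\kappa^+$.

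[Why? We may assume that $L$ is an ordinal $<\kappa$, and then $q\in\bfV$. For increasing $e\colon L\to U'$ in $\bfV$, let $p_e$ send $f(e(\bar t))$ to $q(f,\bar t)$ whenever $\bar t$ is increasing and $q(f,\bar t)$ is non-empty. By \ref{canon}(2)(b), distinct terms give distinct ordinals, so $p_e$ is a condition. For the same reason, maps $e$ with disjoint ranges give conditions with disjoint domains. Take in $\bfV$ a family of $\kappa$ maps with pairwise disjoint ranges. Every condition is compatible with one of the resulting $p_e$, so some $p_e$ lies in $\bfG$. That $e$ satisfies $q$.]

\smallskip
\noindent$(*)_4$ Let $d\in D\cup\{\rho\}$, and let $\bar s$ be as in (b), of length one if $d=\rho$. There are an extension $q'$ of $q$ and a pair $(p,\gamma)$ belonging to $d$ such that $d(v)=\gamma(v)$ whenever $\bar s\mapsto v$ satisfies $q'$.

[Why? Well-order $L$ so that $\bar s$ is increasing, take $e$ from $(*)_3$, and let $u=e(\bar s)$. Choose $(p,\gamma)$ belonging to $d$ with $p(u)\in\bfG$. For $j<j_p$ with $a_j\ne\emptyset$, let $\tau_j=(\hat f_j,\bar s[a_j])$. These terms are distinct, since the ordinals $f_j(u)$ are. Both $q(\tau_j)$ and $\nu_j$ are initial segments of $x_{f_j(u)}$. Let $q'(\tau_j)$ be the longer of the two, and let $q'$ agree with $q$ elsewhere.

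Suppose that $\bar s\mapsto v$ satisfies $q'$. The demands in $(*)_2$ with $a_j\neq\emptyset$ hold for $v$ by the choice of $q'$. Those with $a_j=\emptyset$ are the same for $v$ as for $u$. So $p(v)\in\bfG$, and $(*)_1$ applies.]

\smallskip
If $d\in D$, then $\gamma$ takes values in $\kappa$, so it is constant on $U$. This proves (b).

For (c), apply $(*)_4$ to $\rho$ and the empty scheme over $\{s\}$, obtaining $q_*$ and $\gamma$. In $\bfV$ choose $\alpha_\xi\in U$ for $\xi<\kappa^+$, each above the earlier ones and with $\gamma(\alpha_\xi)$ as small as possible. Then $\gamma$ is non-decreasing on $U'=\{\alpha_\xi:\xi<\kappa^+\}$. Replace $U$ by $U'$, restricting the members of $\cF$. Now (c) holds, (b) persists, and (a) holds by $(*)_3$.
\end{proof}

\begin{majorclaim}\label{main}
Assume:
\begin{enumerate}
\item[(a)] $\kappa=\kappa^{<\kappa}$, $1\le m<\omega$ and $\lambda\to(\kappa^+)^{2m}_{2^\kappa}$;
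\item[(b)] $\bfG\subseteq\Cohen(\kappa,\lambda)$ is generic over $\bfV$;
\item[(c)] in $\bfV[\bfG]$, $\cT_2$ is an expanded tree whose set of nodes is ${}^{\kappa^+>}2$;
\item[(d)] in $\bfV[\bfG]$, $\cT_1$ is a $\kappa$-small expanded tree.
\end{enumerate}
Then $\cT_2\Rightarrow(\cT_1)^m_\kappa$ in $\bfV[\bfG]$. Hence $\cT_2\to^2(\cT_1)^{\eend(1,m)}_\sigma$ for every $\sigma\le\kappa$.
\end{majorclaim}

\begin{proof}
The last sentence follows by \ref{translate}. Work in $\bfV[\bfG]$ and fix $c\colon{}^{\omega>}\cT_2\to\kappa$. Take $M\prec(\cH(\Theta),\in)$ of size $\kappa$, closed under sequences of length $<\kappa$, with $\kappa+1\subseteq M$ and $\cT_1,\cT_2,c\in M$. Let $\delta=M\cap\kappa^+$, and list $S=\cT_2\cap M$ as $\{\eta_i:i<\kappa\}$. For $y\in{}^{\kappa\ge}\kappa$, let $\varphi(y)$ be the concatenation of $\langle\eta_{y(j)}:j<\lg(y)\rangle$.

\smallskip
\noindent$(*)_1$ If $\lg(y)<\kappa$, then $\varphi(y)\in S$, and every member of $S$ extending $\varphi(y)$ is $\varphi(y\cat\langle i\rangle)$ for some $i<\kappa$. Each node $b_\alpha=\varphi(x_\alpha)$ has length $\delta$.

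[Why? The first sentence follows from the closure and elementarity of $M$. Hence $b_\alpha$ is a union of nodes of length $<\delta$. As $x_\alpha$ is onto $\kappa$, the lengths of the blocks of $b_\alpha$ are unbounded in $\delta$.]

\smallskip
For $\bar\eta\in{}^{\omega>}S$ and $u\in[\lambda]^{\le m}$, let $d_{\bar\eta}(u)=c(\bar\eta\cat\langle b_\alpha:\alpha\in u\rangle)$. Let $\rho(\alpha)$ be the position of $b_\alpha$ in the well-ordering of level $\delta$. Apply \ref{schemes} to these functions to get $U$, $\cF$ and $q_*$. Write $L_\eps$ for level $\eps$ of $\cT_1$, and regard $q_*$ as a scheme over $L_0$.

By recursion on $\eps<\kappa$ we choose a scheme $q_\eps$ over $L_\eps$, nodes $g(t)\in S$ for $t\in L_\eps$, and a colour $\iota(\bar a,\bar s)$ for each task of level $\eps$. Call a map $z\colon L_\eps\to\cT_2$ \emph{good} if:
\begin{enumerate}
\item[$\bullet_1$] $z$ maps into a single level and is strictly $<^*$-increasing;
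\item[$\bullet_2$] $c(g(\bar a)\cat z(\bar t))=\iota(\bar a,\bar s)$ whenever $(\bar a,\bar s)$ is a task of level $\le\eps$ and $\bar t$ is a tuple from $L_\eps$ continuing $\bar s$.
\end{enumerate}
The demands of the recursion are:
\begin{enumerate}
\item[(A)] $q_0$ extends $q_*$, and $q_\zeta(f,\bar t\rest\zeta)\unlhd q_\eps(f,\bar t)$ for $\zeta<\eps$ and all terms $(f,\bar t)$ over $L_\eps$;
\item[(B)] $g(t)=\varphi(q_\eps(\id,t))$, and this node extends $g(t\rest\zeta)\cat\langle t(\zeta)\rangle$ for all $\zeta<\eps$;
\item[(C)] for each task $(\bar a,\bar s)$ of level $\eps$, the scheme $q_\eps$ decides $d_{g(\bar a)}$ at $\bar s$ with value $\iota(\bar a,\bar s)$;
\item[(D)] $g\rest L_\eps$ is good.
\end{enumerate}
By (B) and (D), $g$ will be an embedding as required. Stage $\eps$ has four steps.

\smallskip
\noindent\emph{Step 1: lift.} If $\eps=0$, let $q=q_*$. Otherwise let
\[
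q(f,\bar t)=\bigcup_{\zeta<\eps}q_\zeta(f,\bar t\rest\zeta).
\]
This is a scheme by (A), since $\kappa$ is regular and $|L_\eps|<\kappa$. If $\eps=\zeta+1$, append to each $q(\id,t)$ a letter $i$ with $\eta_i=\langle t(\zeta)\rangle$. In every case, (B) at the earlier stages gives:

\smallskip
\noindent$(*)_2$ $\varphi(q(\id,t))$ extends $g(t\rest\zeta)\cat\langle t(\zeta)\rangle$ for all $t\in L_\eps$ and $\zeta<\eps$.

\smallskip
\noindent\emph{Step 2: decide.} There are fewer than $\kappa$ tasks $(\bar a,\bar s)$ of level $\eps$. Go through them, extending $q$ by \ref{schemes}(b) so that it decides $d_{g(\bar a)}$ at $\bar s$, and taking termwise unions at limits. Let $\iota(\bar a,\bar s)$ be the value decided. We keep the name $q$ for the resulting scheme, and put $y_t=q(\id,t)$.

\smallskip
\noindent\emph{Step 3: realize.} We show:

\smallskip
\noindent$(*)_3$ There is a good $z$ with $\varphi(y_t)\unlhd z(t)$ for all $t\in L_\eps$.

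[Why? By \ref{schemes}(a), take an increasing $e\colon(L_\eps,<^*)\to U$ satisfying $q$, and let $z(t)=b_{e(t)}$. Since $y_t\unlhd x_{e(t)}$, we have $\varphi(y_t)\unlhd z(t)$. So $z$ is one-to-one by $(*)_2$.

Let $\zeta\le\eps$, and let $\bar t$ be an increasing tuple from $L_\eps$ such that $\bar t\rest\zeta$ has no repetitions. By Step 1, the map $\bar t\rest\zeta\mapsto e(\bar t)$ satisfies $q_\zeta$, where we read $q_\eps$ as $q$. By (C) and Step 2, this gives $\bullet_2$. Taking $\zeta=0$ and single nodes, we see that each map $\langle\rangle\mapsto e(t)$ satisfies $q_*$. So $\rho\circ e$ is non-decreasing by \ref{schemes}(c). As $z$ is one-to-one and maps into level $\delta$, this gives $\bullet_1$.]

\smallskip
\noindent\emph{Step 4: reflect.} The parameters of the statement $(*)_3$ are $\cT_1,\cT_2,c,\eps$, the map $t\mapsto\varphi(y_t)$, and the parts of $g$ and $\iota$ chosen so far. The last three are subsets of $M$ of size $<\kappa$, so all the parameters belong to $M$. Hence $(*)_3$ has a witness $z\in M$, and its values lie in $S$. Let $g\rest L_\eps=z$. By $(*)_1$, we can append one letter to each $q(\id,t)$ so that $\varphi$ maps the resulting string to $g(t)$. Call the new scheme $q_\eps$. Then (A)--(D) hold, and the recursion is complete.
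\end{proof}

\begin{remark}
In the proof in \cite{Sh21}, clause $(*)_9$(g) takes all the branches $b_\alpha$, $\alpha\in U$, to be increasing. This can fail when $U$ is chosen before these Cohen subsets are added. For example, if nodes beginning with $0$ precede nodes beginning with $1$, genericity produces inversions. For this reason \ref{schemes}(c) speaks only of the indices that satisfy $q_*$.
\end{remark}

\section{Complements}

\subsection{Fewer Cohen subsets}\

The partition hypothesis was used only through \ref{canon}(1). The Erd\H{o}s--Rado theorem \cite{ER56} states that $\beth_n(\mu)^+\to(\mu^+)^{n+1}_\mu$ for infinite $\mu$, so it supplies that hypothesis at $\lambda=\beth_{2m}(\kappa)^+$. Shelah asks in \cite[1.14]{Sh21} about improving $m(*)$. The next claim brings $\lambda$ down to the cardinal that corresponds to the exponent $m$. It adapts the usual proof of the Erd\H{o}s--Rado theorem by elementary submodels. So does \cite[Theorem 3.8]{LH20}, which reaches the same bound for $\Delta$-systems controlling aligned tuples; we need to compare arbitrary tuples.

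\begin{claim}\label{fewer}
Let $m<\omega$, let $Z$ be a set of ordinals of order type $\beth_m(\kappa)^+$, and let $F$ be a set of at most $\kappa$ functions on $Z$, each with at most $m$ places. There is an $(F\cup\{\id\})$-uniform set of order type $\kappa^+$.

Consequently, in \ref{main} the partition hypothesis may be replaced by $\lambda>\beth_m(\kappa)$. This includes the value $\lambda=\beth_{2m-1}(\kappa^+)^+$ named in \cite{Sh21}.
\end{claim}

\begin{proof}
We use induction on $m$. For $m=0$, remove from $Z$ the values of the members of $F$.

Let $m\ge1$ and $\mu=\beth_{m-1}(\kappa)$, and assume $\id\in F$. Take $N\prec(\cH(\Theta),\in)$ of size $2^\mu$, closed under $\mu$-sequences, with $F\cup\{Z\}\subseteq N$. Fix $\beta\in Z$ above $N\cap Z$. For $f\in F$ with at least one place, write $f'(u)=f(u,\beta)$.

We choose $\alpha_\xi\in N\cap Z$ for $\xi<\mu^+$. Let $Z_\xi=\{\alpha_\zeta:\zeta<\xi\}$. Let $A_\xi$ be the set of those values of members of $F$ on subsets of $Z_\xi\cup\{\beta\}$ that lie in $N$. By closure and elementarity, choose $\alpha_\xi$ above $Z_\xi$ satisfying exactly the same equations as $\beta$ among
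\[
f(u,x)=h(v,x),\qquad f(u,x)=y\qquad(f,h\in F,\ u,v\subseteq Z_\xi,\ y\in A_\xi).
\]
For $u\subseteq Z_\xi$ and $y=f(u,\alpha_\xi)$ there are then two cases.
\begin{enumerate}
\item[(i)] $f'(u)\in N$. Then $y=f'(u)$.
\item[(ii)] $f'(u)\notin N$. Then $y\in A_{\xi+1}\setminus A_\xi$.
\end{enumerate}
Give each $y$ arising in case (ii) the \emph{code} $(\alpha_\xi,f'(u))$, and give every other $y$ the code $(\beta,y)$. In case (ii), $y$ determines $\xi$, and $f(u,\alpha_\xi)=h(v,\alpha_\xi)$ iff $f'(u)=h'(v)$. So the coding is well defined and one-to-one.

Let $F'$ consist of the following functions on $\{\alpha_\xi:\xi<\mu^+\}$: each $f'$; the two coordinates of the code of $f'(u)$; the truth value of ``$f'(u)\in N$''; and the two coordinates of the code of each constant in $F$. All have at most $m-1$ places. By the induction hypothesis and \ref{canon}(2), there is an $(F'\cup\{\id\})$-uniform $H$ of order type $\kappa^+$ on which the truth values are constant.

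For $(u,\alpha)$ from $H$, the code of $f(u,\alpha)$ is either always the code of $f'(u)$ or always $(\alpha,f'(u))$. Thus on $H$ each equation between members of $F$ is equivalent to the conjunction of two equations between members of $F'\cup\{\id\}$, evaluated at fixed subtuples. Hence $H$ is $F$-uniform.
\end{proof}

\subsection{Many cardinals at once}\

We derive the consistency result stated in \cite[1.16]{Sh21}. The colouring is made to depend on the similarity type alone, which implies independence of the last $k$ levels for every $k$.

\begin{conclusion}
Let $\kappa=\kappa^{<\kappa}<\chi$, where $\chi$ is a limit cardinal or $\infty$. Assume $2^\theta=\theta^+$ for $\theta\in[\kappa,\chi)$, and also for $\theta=\chi$ if $\chi$ is singular. There is a $(<\kappa)$-complete forcing of size at most $\chi^{<\chi}$ (a class if $\chi=\infty$) that preserves cofinalities and forces the following for every cardinal $\theta\in[\kappa,\chi)$.
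\begin{enumerate}
\item[(a)] $2^\theta<\theta^{+\omega}$.
\item[(b)] For each $m\geq 1$ there is $n<\omega$ with this property. If $\cT_1$ expands ${}^{\theta>}2$, $\cT_2$ expands ${}^{\theta^{+n}>}2$ and $c\colon\eseq(\cT_2)\to\theta$, then for some embedding $g\colon\cT_1\to\cT_2$ the colouring $c\circ g$ depends only on the similarity type on lists of length at most $m$.
\end{enumerate}
\end{conclusion}

\begin{proof}
Use the Easton support iteration that forces with $\Cohen(\mu,\mu^{+2j})$ at each stage $\mu=\nu^{+j^2}$. Here $2\le j<\omega$, and $\nu$ is $\kappa$ or a limit cardinal in $(\kappa,\chi)$. The stage after $\mu$ is $\mu^{+(2j+1)}$.

We use the standard size and closure properties of such iterations (see \cite{Cu10}). The whole iteration has a dense set of size at most $\chi^{<\chi}$. The part before a stage $\mu$ has a dense set of size $<\mu$, and the part from $\mu$ on is forced to be $(<\mu)$-complete. For regular $\theta$, the part consisting of the stages $\le\theta$ is $\theta^+$-cc, and the rest adds no $\theta$-sequences. So cofinalities are preserved, and counting names gives (a).

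Just before stage $\mu$, the GCH still holds from the predecessor of $\mu$ up to $\chi$. So \ref{main} applies at $\mu$ for every $m<j$. After this stage $2^\mu=\mu^{+2j}$, and later stages add no sequences of that length. Hence they add no new relevant trees or colourings, and the conclusion of \ref{main} for $\mu$ persists.

Given $\theta$ and $m$, choose stages $\mu_1<\dots<\mu_m$ between $2^\theta$ and $\theta^{+\omega}$, each with $j>m$, and let $\theta^{+n}=\mu_m^+$. Let $\cT^0=\cT_1$, and let $\cT^\ell$ expand ${}^{\mu_\ell^+>}2$, with $\cT^m=\cT_2$. Then $\cT^{\ell-1}$ is $\mu_\ell$-small, so $\cT^\ell\to^2(\cT^{\ell-1})^{\eend(1,m)}_\theta$.

We show by induction on $\ell$ that every $\theta$-colouring of $\eseq(\cT^\ell)$ depends only on the similarity type on some copy of $\cT^0$, for lists of length at most $m$ with at most $\ell$ levels. This is trivial for $\ell=0$. For the step, pass to a copy of $\cT^{\ell-1}$ on which the colour of such a list $\bar a\cat\bar t$ depends only on $\bar a$ and the similarity type of $\bar a\cat\bar t$. Colour $\bar a$ by the resulting finite table from types to colours, and apply the induction hypothesis. The case $\ell=m$ is (b).
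\end{proof}

\begin{discussion}
With $\kappa$ colours, some enlargement of $2^\kappa$ is needed for \ref{main}. Suppose $2^\kappa=\kappa^+$, and order each level of $\cT_2$ in type at most $\kappa^+$. Colour the pairs $y<^*z$ so that, for fixed $z$, the colour is one-to-one in $y$. If $00<^*01<^*10$ in $\cT_1$, then $(00,10)$ and $(01,10)$ both continue $(0,1)$, yet they get different colours under every embedding. We leave open whether $\beth_m(\kappa)^+$ in the last part of \ref{fewer} can be lowered to $\beth_{m-1}(\kappa)^+$.
\end{discussion}

\begin{thebibliography}{Sh96}

\bibitem[Ba75]{Ba75}
J.~E. Baumgartner, \emph{Canonical partition relations}, J. Symbolic Logic \textbf{40} (1975), 541--554.

\bibitem[Cu10]{Cu10}
J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, pp.~775--883.

\bibitem[DH17]{DH17}
N.~Dobrinen and D.~Hathaway, \emph{The Halpern--L\"auchli theorem at a measurable cardinal}, J. Symb. Log. \textbf{82} (2017), 1560--1575.

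\bibitem[ER50]{ER50}
P.~Erd\H{o}s and R.~Rado, \emph{A combinatorial theorem}, J. London Math. Soc. \textbf{25} (1950), 249--255.

\bibitem[ER56]{ER56}
P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem[HL66]{HL66}
J.~D. Halpern and H.~L\"auchli, \emph{A partition theorem}, Trans. Amer. Math. Soc. \textbf{124} (1966), 360--367.

\bibitem[LH20]{LH20}
C.~Lambie-Hanson, \emph{Higher-dimensional Delta-systems}, arXiv:2006.01086.

\bibitem[LZ22]{LZ22}
C.~Lambie-Hanson and A.~Zucker, \emph{Polish space partition principles and the Halpern--L\"auchli theorem}, arXiv:2209.04859.

\bibitem[Sh89]{Sh89}
S.~Shelah, \emph{Consistency of positive partition theorems for graphs and models}, Set theory and its applications (Toronto, 1987), Lecture Notes in Math., vol.~1401, Springer, 1989, pp.~167--193.

\bibitem[Sh92]{Sh92}
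S.~Shelah, \emph{Strong partition relations below the power set: consistency; was Sierpi\'nski right? II}, Sets, graphs and numbers (Budapest, 1991), Colloq. Math. Soc. J\'anos Bolyai, vol.~60, North-Holland, 1992, pp.~637--668.

\bibitem[Sh96]{Sh96}
S.~Shelah, \emph{Finite canonization}, Comment. Math. Univ. Carolin. \textbf{37} (1996), 445--456.

\bibitem[Sh21]{Sh21}
S.~Shelah, \emph{Partition theorems for expanded trees}, arXiv:2108.13955. Numbering refers to the version of 2026-01-01.

\bibitem[St22]{St22}
N.~Stefanovi\'c, \emph{The coloring principle for the product of Polish spaces and the Halpern and L\"auchli's theorem}, arXiv:2209.07768.

\bibitem[Zh17]{Zh17}
J.~Zhang, \emph{A tail cone version of the Halpern--L\"auchli theorem at a large cardinal}, arXiv:1704.06827.

\end{thebibliography}

\end{document}
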